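# Cycle expansions without truncation: the sharp convergence rate for the Kuramoto–Sivashinsky equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Fredholm determinant of periodic orbit theory for a hyperbolic set with finite grammar of the full Kuramoto–Sivashinsky equation. We prove that it is entire and that its $n$-th cycle expansion coefficient is at most $\exp[-(\kappa\nu\tau-o(1))\,n\log^5n]$. Here $\nu$ is the damping parameter, $\tau$ is the least mean return time, and $\kappa$ is an explicit constant from the theory of partitions into fourth powers. The bound holds uniformly for Fourier truncations, whose determinants converge to the full one. The flow has at most $\exp[(1+o(1))(R/\kappa\nu)^{1/5}]$ resonances of modulus below $R$. Both estimates are sharp, including their constants.

## Introduction

Periodic orbit theory computes averages over a chaotic invariant set from its short unstable cycles. Christiansen, Cvitanović and Putkaradze [1] applied it to a 16-mode truncation of the Kuramoto–Sivashinsky equation. In a parameter window with finite grammar they observed that the coefficients $c_n$ of the Fredholm determinant decay faster than exponentially. Later numerical work extended the search for cycles to larger systems [2]. For the full equation, computer-assisted proofs have established a hyperbolic cycle [3], symbolic dynamics [4] and connecting orbits [5]. These proofs do not address the convergence of cycle expansions.

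The convergence theory invoked in [1] is finite-dimensional. For analytic hyperbolic maps in $M$ dimensions, the methods of Ruelle, Rugh and Fried [6–8] give bounds of the form $|c_n|\le C\exp(-cn^{1+1/M})$. The exponent is optimal for dense sets of circle and torus maps [9, 10]. The constants depend on $M$, and the gain over exponential decay disappears as $M\to\infty$. Passing to an inertial manifold [11] does not help, since the known ones have only finite smoothness. Determinants with infinitely many variables occur for spin chains [12], but we know of no convergence rate for a nonlinear partial differential equation.

In this paper we determine that rate for the Kuramoto–Sivashinsky equation. Superexponential convergence survives the removal of the truncation, but every law $n^{1+1/M}$ is replaced by $n\log^5n$.

The main difficulty is that the nonlinearity keeps the $k$-th mode of a solution far larger than the linear damping factor $e^{-\nu k^4t}$. Smoothing estimates for solutions therefore do not give the rate. We estimate observables instead, by applying the volume contraction method of Constantin and Foias [13] to the Carleman linearization [14] of the flow. Dissipativity of Carleman linearizations on Fock space is studied in [15]; here we need all the singular values. Our treatment of the unstable directions follows Rugh and Fried [7, 8]. Our lower bounds use the potential-theoretic method of T. Christiansen [16], which was brought to transfer operators in [9, 10].

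## 1. Kuramoto–Sivashinsky system

Fix $\nu>0$ and consider odd $2\pi$-periodic solutions of
$$u_t=(u^2)_x-u_{xx}-\nu u_{xxxx}.$$
With $u=\sum_k ia_ke^{ikx}$ and $a_{-k}=-a_k$, the equation becomes
$$\dot a=(D^2-\nu D^4)a-DB(a\otimes a),\qquad (Da)_k=ka_k,\quad B(a\otimes b)_k=\sum_{j\in\mathbb Z}a_jb_{k-j}.\tag{1}$$
Let $H^m$ be the Hilbert space of complex sequences with $\|a\|_m^2=\sum_{k\ge1}k^{2m}|a_k|^2$. For $m\ge1$ the sums $\sum_{j\ne0,k}k^{2m}j^{-2m}(k-j)^{-2m}$ are bounded in $k$. By Cauchy–Schwarz, $B$ is therefore bounded from the Hilbert tensor product $H^m\otimes H^m$ to $H^m$. The phase space is $H^1$, and $f^t$ denotes the semiflow.

Let $\Sigma$ be a closed real affine hyperplane, such as $a_1=0$. Let $K\subset\Sigma$ be a nonempty compact set of real states, at which the flow is transverse to $\Sigma$. Suppose that each $a\in K$ first returns to $K$ at a time $T(a)>0$ that depends continuously on $a$. The return map $P(a)=f^{T(a)}(a)$ extends holomorphically to a neighbourhood of $K$. We make two assumptions.

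* **Finite grammar.** $P|_K$ is topologically conjugate to a two-sided subshift of finite type.
* **Hyperbolicity.** The tangent space of $\Sigma$ has a continuous splitting $E^u\oplus E^s$ over $K$, with $d=\dim E^u<\infty$, $P'E^u=E^u$ and $P'E^s\subset E^s$. The norms of $(P^n)'|_{E^s}$ and $((P^n)'|_{E^u})^{-1}$ decay exponentially, uniformly on $K$.

These are the conditions under which superexponential convergence is expected in [1].

An *observable* is a function $\Phi$ holomorphic near $K$. Examples are the integral of $\int u^2dx$ over one flight, and any locally constant function. A prime cycle $p\subset K$ has topological length $n_p$, period $T_p$ and stability operator $J_p=(P^{n_p})'$, which is trace class. Let $\Phi_p$ be the sum of $\Phi$ over $p$. The determinant and its cycle expansion are
$$F(z,\beta,s)=\exp\Big(-\sum_p\sum_{r\ge1}\frac{z^{n_pr}}{r}\,\frac{e^{r(\beta\Phi_p-sT_p)}}{|\det(1-J_p^r)|}\Big)=\sum_{n\ge0}c_n(\beta,s)z^n .\tag{2}$$
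The coefficient $c_n$ involves only cycles of length at most $n$. For large $N$, each cycle of $K$ is shadowed by a unique cycle of the $N$-mode truncation (section 3). We write $F_N$ for the determinant built from these cycles. Put
$$\tau=\inf_p\frac{T_p}{n_p},\qquad \kappa=\frac{4^4}{5^5\,[\Gamma(5/4)\,\zeta(5/4)]^4}.$$

**Theorem 1.** *The function $F$ is entire on $\mathbb C^3$. For every $\varepsilon>0$ and every compact set of parameters $(\beta,s)$ there is a constant $C$ such that*
$$|c_n(\beta,s)|\le C\exp\big[-(\kappa\nu\tau-\varepsilon)\,n\log^5n\big],\qquad n\ge1.\tag{3}$$
*The coefficients of $F_N$ obey (3) with the same $C$ for all large $N$, and $F_N\to F$ locally uniformly.*

The resonances of the flow are the zeros of $s\mapsto F(1,\beta,s)$. Let $\mathcal N(R)$ count those with $|s|\le R$, with multiplicity.

**Theorem 2.** *For every $\beta$,*
$$\limsup_{R\to\infty}\frac{\log\mathcal N(R)}{R^{1/5}}\le(\kappa\nu)^{-1/5}.\tag{4}$$

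To state the converse, take any cycle $p$. By expansivity it has an open and closed neighbourhood in $K$ that contains no other cycle entirely. Let $\chi$ be the observable equal to $0$ on this neighbourhood and to $1$ on the rest of $K$.

**Theorem 3.** *Fix $s$ and any observable $\Phi$, and replace $\beta\Phi$ by $\Phi+\beta\chi$ in (2). For all $\beta\in\mathbb C$ outside a set of Hausdorff dimension zero, equality holds in (4), and*
$$\limsup_{n\to\infty}\frac{\log|c_n|}{n\log^5n}\ge-\kappa\nu\,\frac{T_p}{n_p}.\tag{5}$$

Thus the constant in (3) cannot be improved for any $K$. If $p$ attains $\tau$, the upper limit in (5) equals $-\kappa\nu\tau$. If $K$ is a single cycle, such as that of [3], then $\chi=0$ and there are no exceptional parameters.

The constant $\kappa$ has the following origin. List the numbers $\sum_k\alpha_kk^4$, over all finitely supported sequences of nonnegative integers $\alpha_k$, as $0=E_1\le E_2\le\cdots$. The Hardy–Ramanujan–Wright asymptotics for partitions into fourth powers [17] gives
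$$\log\#\{j:E_j\le E\}\sim(E/\kappa)^{1/5}.\tag{6}$$
Hence both $E_j$ and its running mean $\bar E_j=(E_1+\dots+E_j)/j$ are asymptotic to $\kappa\log^5j$.

## 2. Fourier modes truncations

Let $\Pi_N$ be the projection onto the space $X_N$ of the first $N$ modes. The truncation is equation (1) on $X_N$, with $B$ replaced by $\Pi_NB$. We write $f_N^t$ for its flow preceded by $\Pi_N$, and set $f^t_\infty=f^t$. Below, constants $C$ and $c$ do not depend on $N$.

**Lemma 1.** *Let $K'\subset H^1$ be a compact set of real states, and let $0<\delta<t_*$. There are complex neighbourhoods $U$ of $K'$ and $I$ of $[\delta,t_*]$ with the following property. For large $N\le\infty$ the maps $(t,a)\mapsto f_N^t(a)$ are holomorphic and uniformly bounded from $I\times U$ to $H^4$. As $N\to\infty$ they converge uniformly in $H^3$.*

*Proof.* This is standard parabolic theory [18, ch. 3], and we explain the uniformity in $N$. Real solutions are global [19]. For bounded $t$ with $|\arg t|\le\pi/4$, the linear semigroup maps $H^m$ to $H^{m+j}$ with norm $O(|t|^{-j/4})$. The nonlinearity is a bounded quadratic map from $H^m$ to $H^{m-1}$. The projection $\Pi_N$ increases neither bound. Duhamel's formula therefore gives local existence, holomorphy and smoothing, uniformly in $N$.

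As long as both solutions are bounded in $H^1$, the distance $\Delta(t)=\|f_N^tb-f^ta\|_1$ satisfies
$$\Delta(t)\le\|e^{t(D^2-\nu D^4)}(\Pi_Nb-a)\|_1+\frac CN+C\int_0^t(t-t')^{-1/4}\Delta(t')\,dt'.$$
For $a\in K'$ and $b$ near $a$, the singular Gronwall inequality gives existence and uniform bounds on the required time interval. For $a=b\in U$ the first term is $O(e^{-\nu N^4t/2})$. We obtain uniform convergence in $H^1$ for real $t\in[\delta,t_*]$. Interpolation with the $H^4$ bound gives convergence in $H^3$. The two-constants theorem extends it to complex $t$, after shrinking $I$. ∎

By transversality and the implicit function theorem, the truncations have holomorphic return times $T_N$ and return maps $P_N=f_N^{T_N}$ on a fixed complex neighbourhood of $K$. They converge uniformly to $T$ and $P$, the latter in $H^3$.

We measure compactness by the Gelfand numbers
$$g_j(L)=\inf\{\|L|_V\|:\ V\text{ a closed subspace of codimension}<j\}.$$
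Intersecting subspaces gives
$$g_{j+k-1}(L+L')\le g_j(L)+g_k(L'),\qquad g_{j+k-1}(LL')\le g_j(L)\,g_k(L').\tag{7}$$
Spaces of bounded functions carry the supremum norm. The next lemma is the key estimate.

**Lemma 2.** *Given $\eta\in(0,1)$ and $R_0,r_0,t_*>0$, there is $\rho_0>0$, independent of $N$, with the following property. Let $a(t)$, $0\le t\le t_1\le t_*$, be a complex solution of the $N$-mode truncation with $\|a(t)\|_3\le R_0$. Then $\psi\mapsto\psi\circ f_N^{t_1}$ maps bounded holomorphic functions on $\{b\in X_N:\|b-a(t_1)\|_1<r_0\}$ to bounded functions on $\{b\in X_N:\|b-a(0)\|_3<\rho_0\}$. Its Gelfand numbers satisfy*
$$g_j\le2\exp\big[-(1-\eta)\nu t_1\bar E_j\big].$$

*Proof.* Give $X_N$ the $H^3$ inner product. Write $B$ for $\Pi_NB$, and let $c_B$ bound its norm for all $N$. Choose $\gamma>0$ such that
$$3k^2+c_B^2(R_0^2+1)-\gamma\le\eta\nu k^4\qquad\text{for all }k\ge1.\tag{8}$$
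Put $\rho_1=\min(1,r_0/4)$, $\rho(t)=\rho_1e^{\gamma(t-t_1)}$ and $\rho_0=\rho_1e^{-\gamma t_*}/2$.

*Rescaling.* Write a nearby solution as $a(t)+\rho(t)v(t)$, so that $\|v(0)\|<1/2$. Then
$$\dot v=Av-\rho\,DB(v\otimes v),\qquad A=D^2-\nu D^4-\gamma-2DB(a\otimes\cdot).$$
We have $2|\langle B(a\otimes v),Dv\rangle|\le c_B^2R_0^2\|v\|^2+\|Dv\|^2$. The Hermitian part of $A$ therefore satisfies
$$\operatorname{Re}A\le2D^2-\nu D^4+c_B^2R_0^2-\gamma.\tag{9}$$
For $\|v\|\le1$ the quadratic term contributes at most $c_B^2\|v\|^2+\|Dv\|^2$ to $\frac12\frac{d}{dt}\|v\|^2$. By (8), $\|v\|$ does not increase. So $v$ exists on $[0,t_1]$ and $\|v(t)\|<1/2$.

*Linearization.* Let $\mathcal F=\bigoplus_{m\ge0}\operatorname{Sym}^mX_N$, with the norms induced from $X_N^{\otimes m}$. The vector $\mathbf k(v)=(v^{\otimes m})_{m\ge0}$ has squared norm $(1-\|v\|^2)^{-1}\le4/3$. It solves the linear system $\dot\xi=\mathcal A\xi$, where
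$$(\mathcal A\xi)_m=m\,S_m\big[(A\otimes1)\xi_m-\rho\,(DB\otimes1)\xi_{m+1}\big].$$
Here $S_m$ is symmetrization, and $B$ acts on the first two factors. For $\xi$ of finite degree,
$$|\langle(DB\otimes1)\xi_{m+1},\xi_m\rangle|\le c_B^2\|\xi_{m+1}\|^2+\|(D\otimes1)\xi_m\|^2,$$
and $\sum m\|\xi_{m+1}\|^2\le\sum m\|\xi_m\|^2$. Together with (8), (9) and $\rho\le1$, this gives
$$\operatorname{Re}\langle\mathcal A\xi,\xi\rangle\le-(1-\eta)\nu\sum_m m\,\langle(D^4\otimes1)\xi_m,\xi_m\rangle.\tag{10}$$
The sum on the right is diagonal in the symmetrized Fourier basis. Its eigenvalues are the numbers $\sum_{k\le N}\alpha_kk^4$, which form a subsequence of $(E_j)$.

*Volume contraction.* The finite-dimensional subspace of degrees $m\le M$ is invariant under $\mathcal A$. On it, the logarithmic growth rate of a $j$-dimensional volume is the real part of the trace of $\mathcal A$ compressed to the corresponding $j$-plane. By (10) and Ky Fan's inequality this rate is at most $-(1-\eta)\nu j\bar E_j$. The singular values of the propagator from $0$ to $t_1$ thus obey
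$$s_j\le(s_1\cdots s_j)^{1/j}\le\exp[-(1-\eta)\nu t_1\bar E_j].\tag{11}$$
These propagators are contractions, and they are consistent as $M$ increases. They define a contraction $\mathcal U$ of $\mathcal F$. By the max–min characterization of singular values and the density of finite-degree vectors, $\mathcal U$ also satisfies (11).

The vector $(v^{\otimes m})_{m\le M}$ solves the system of degree $M$ up to a forcing term of norm at most $c_BNM2^{-M-1}$. Letting $M\to\infty$ with $N$ fixed gives $\mathbf k(v(t_1))=\mathcal U\mathbf k(v(0))$.

*Observables.* In $H^3$-orthonormal Fourier coordinates, write $\psi(a(t_1)+\rho_1v)=\sum_\alpha\psi_\alpha v^\alpha$. The polydisc $|v_k|\le2k$ lies in the domain of this function, because $\rho_1^2\sum4k^{-2}<r_0^2$. Cauchy's inequality gives $|\psi_\alpha|\le\|\psi\|\prod_k(2k)^{-\alpha_k}$. The series is therefore the bilinear pairing of $\mathbf k(v)$ with a vector $\hat\psi\in\mathcal F$, and
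$$\|\hat\psi\|^2=\sum_\alpha|\psi_\alpha|^2\frac{\alpha!}{|\alpha|!}\le\|\psi\|^2\prod_k\Big(1-\frac1{4k^2}\Big)^{-1}\le\frac\pi2\|\psi\|^2.$$
Require $\hat\psi$ to annihilate the first $j-1$ left singular vectors of $\mathcal U$. Its pairing with $\mathcal U\mathbf k(v(0))$ is then at most $\sqrt{2\pi/3}\,s_j\|\psi\|\le2s_j\|\psi\|$ in modulus. ∎

## 3. Cross coordinates for the return map

Choose adapted Hilbert norms $|\cdot|$ on $E^s$ and $E^u$. They are given by finite weighted sums of squared norms of forward and backward iterates, respectively. They depend continuously on the base point, and in them $P'|_{E^s}$ and $(P'|_{E^u})^{-1}$ have norm at most some $\theta_0<1$. Fix $\theta<1$ with $\theta_0<\theta^2$.

Partition $K$ into cylinders $K_i$, defined by symbol words on a long symmetric interval. Draw an edge $e=(i\to i')$ when $K_i\cap P^{-1}K_{i'}\ne\emptyset$. Because the grammar is finite, closed paths of length $n$ correspond bijectively to fixed points of $P^n$ in $K$. Pick $q_i\in K_i$ and define charts
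$$\iota_i(x,y)=q_i+\rho(x+y),\qquad x\in E^u(q_i)\otimes\mathbb C\cong\mathbb C^d,\quad y\in E^s(q_i)\otimes\mathbb C.$$
Choose first $\rho$ small, then the cylinders of diameter much smaller than $\rho$, and then $N$ large. On $|x|,|y|\le1$ we have
$$\iota_{i'}^{-1}P_N\iota_i(x,y)=(A^u_ex,\,A^s_ey)+r_e(x,y).$$
The norms of $(A^u_e)^{-1}$ and $A^s_e$ are below a fixed number less than $\theta^2$, and $r_e$ is as small as we please in $C^1$. This follows from the continuity of the splitting and the convergence $P_N\to P$.

Denote the image point by $(x',y')$. The contraction principle solves $x=(A_e^u)^{-1}(x'-r^u_e(x,y))$ for $x$. The relation between a point and its image thus takes the cross form
$$x=X_e(x',y),\qquad y'=Y_e(x',y)\qquad(|x'|<1/\theta,\ |y|<1).\tag{12}$$
The maps $X_e$ and $Y_e$ are holomorphic, real for real arguments, and bounded by $\theta$. The pair $(X_e,Y_e)$ is $\theta$-Lipschitz for the maximum of the two norms.

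For a closed path $e_1\cdots e_n$, consider the map
$$G:(x_k,y_k)_{k\in\mathbb Z/n}\longmapsto\big(X_{e_k}(x_{k+1},y_k),\ Y_{e_{k-1}}(x_k,y_{k-1})\big)_{k\in\mathbb Z/n}.\tag{13}$$
It is a contraction of a product of unit balls. Its fixed point is a real periodic orbit of $P_N$, and for $N=\infty$ it is the orbit in $K$ with this itinerary. The fixed point converges as $N\to\infty$, uniformly in the path. By expansivity, distinct cycles remain distinct. These are the cycles that define $F_N$. By uniqueness of the fixed point, shrinking the charts does not change them for large $N$.

From now on $N$ is finite. Restrict $y$ in chart $i$ to the finite-dimensional space $V_i$ spanned by the $y$-components of $\iota_i^{-1}(X_N\cap\Sigma)$. Then $Y_e$ takes values in $V_{i'}$. The nonzero eigenvalues of the stability operators are unchanged, because the restricted charts contain the range of $P_N$.

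Set $T_e=T(q_i)$. We say that a family of operators has *rate* $\sigma>0$ if $g_j\le C\exp(-\sigma\log^5j)$ for all $j$, uniformly in large $N$. Since $\log(Cj)\sim\log j$, (7) has two consequences. A finite sum has every rate below the least rate of its terms. A finite product has every rate below the sum of the rates of its factors.

**Lemma 3.** *For each small $\varepsilon>0$ the charts can be chosen so that, for every edge $e=(i\to i')$, the following holds. We have $|T_N-T_e|\le\varepsilon$ on chart $i$. The operator $\psi\mapsto\psi\circ Y_e$, acting on bounded holomorphic functions on the unit ball of $V_{i'}$, has rate $\kappa\nu(T_e-\varepsilon)$.*

*Proof.* Put $\delta=\varepsilon/4$. Apply Lemma 1 and the implicit function theorem near the compact set $\{f^{T(a)-\delta}(a):a\in K\}$. This gives holomorphic maps $Q_N$, describing the passage to $\Sigma$ in time close to $\delta$. They are uniformly Lipschitz on $H^1$-balls of fixed radius about the points of that set. Take the charts so small that $f_N^{T_e-\delta}$ maps chart $i$ into the inner half of such a ball, that $|T_N-T_e|\le\varepsilon$, and that
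$$P_N=Q_N\circ f_N^{T_e-2\delta}\circ f_N^\delta\qquad\text{on chart }i.$$

Let $S\subset X_N$ be the set of points $f_N^\delta\iota_i(X_e(x',y),y)$. By Lemma 1, $S$ is bounded in $H^4$, and the solutions starting in $S$ are bounded in $H^3$ up to time $t_1=T_e-2\delta$. Both bounds are uniform in $N$.

At the endpoints of these solutions, the $y$-component of $\iota_{i'}^{-1}Q_N$ has norm at most $\theta$. Its norm is therefore below $1$ on the $H^1$-balls of some fixed radius $r_0$ about the endpoints. Composing $\psi$ with this component gives a function on each such ball that is holomorphic and bounded by $\|\psi\|$.

Apply Lemma 2 with $(1-\eta)t_1>T_e-\varepsilon$. Bounded subsets of $H^4$ are totally bounded in $H^3$. Hence $S$ is covered by at most $J$ balls of $H^3$-radius $\rho_0$ centred in $S$, with $J$ independent of $N$. Imposing the $j-1$ conditions of Lemma 2 for each ball gives
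$$g_{Jj}\le2\exp[-(1-\eta)\nu t_1\bar E_j].$$
The claim follows from $\bar E_j\sim\kappa\log^5(Jj)$. ∎

## 4. Global averaging: convergence of the cycle expansion

Write $h=e^{\beta\Phi}$. The estimates of this section use only that $h$ is holomorphic and bounded near $K$. In particular, $h$ may vanish. Define
$$W_e(x',y)=\pm\det\frac{\partial X_e}{\partial x'}\cdot\big(he^{-sT_N}\big)\big(\iota_i(X_e(x',y),y)\big).$$
The sign makes the Jacobian factor positive at real points.

In orthonormal coordinates, let $\mathsf m_\alpha$ be the monomial with exponent $\alpha$, normalized to have supremum $1$ on the unit ball. Let $[\varphi]_\alpha$ be the coefficient of $\mathsf m_\alpha$ in $\varphi$. Cauchy's inequality gives $|[\varphi]_\alpha|\le\theta^{|\alpha|}\sup_{|x|<1/\theta}|\varphi|$.

Let $\mathcal B$ be the Banach space of families $\psi=(\psi_{i,\alpha})$, $\alpha\in\mathbb N^d$, where $\psi_{i,\alpha}$ is holomorphic on the unit ball of $V_i$. The norm is $\sum_{i,\alpha}\sup|\psi_{i,\alpha}|$. Define $L=\sum_eL_e$, where for $e=(i\to i')$ the only nonzero components of $L_e\psi$ are
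$$(L_e\psi)_{i,\alpha}(y)=\sum_{\alpha'}\big[W_e\,\mathsf m_\alpha(X_e)\,\psi_{i',\alpha'}(Y_e)\big]_{\alpha'}.$$
The coefficient is taken in the variable $x'$. Since $|\mathsf m_\alpha(X_e)|\le\theta^{|\alpha|}$,
$$\|L_e\psi\|\le(1-\theta)^{-d}\sup|W_e|\sum_{\alpha'}\theta^{|\alpha'|}\sup|\psi_{i',\alpha'}\circ Y_e|.\tag{14}$$

**Lemma 4.** *We have $F_N=\prod_n(1-z\lambda_n)$, where $\lambda_n$ are the eigenvalues of $L$, listed with multiplicity in order of decreasing modulus.*

*Proof.* Expand each $\psi_{i',\alpha'}$ in monomials $\mathsf m_\omega(y)$. This writes $L_e$ as a series of rank-one operators with norms $O(\theta^{|\alpha'|+|\omega|})$. As $N$ is finite, $L$ is nuclear of order zero. By Grothendieck's theory [20], traces can be computed from this series, and for small $z$
$$\prod_n(1-z\lambda_n)=\exp\Big(-\sum_{n\ge1}\frac{z^n}n\operatorname{tr}L^n\Big).$$
Only closed paths contribute to $\operatorname{tr}L^n$. For such a path,
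$$\operatorname{tr}(L_{e_1}\cdots L_{e_n})=\sum_{\alpha,\omega}\prod_k\big[W_{e_k}\,\mathsf m_{\alpha_k}(X_{e_k})\,\mathsf m_{\omega_{k+1}}(Y_{e_k})\big]_{\alpha_{k+1},\omega_k}.$$
The $k$-th bracket involves only the variables $(x_{k+1},y_k)$. The sum is therefore the trace, in the monomial basis, of the operator $\varphi\mapsto W\cdot\varphi\circ G$. Here $W=\prod_kW_{e_k}$ and $G$ is the map (13).

We use the following trace formula [6, 21]. If a holomorphic map $G$ sends a bounded connected domain into a compact subset of itself, and $W$ is bounded and holomorphic, then this operator has trace $W/\det(1-G')$, evaluated at the unique fixed point of $G$.

To evaluate the determinant, let $\left(\begin{smallmatrix}A^{uu}_k&A^{us}_k\\A^{su}_k&A^{ss}_k\end{smallmatrix}\right)$ be the derivative of $P_N$ at the $k$-th point of the orbit. Put
$$\mu^u_k=\delta x_{k+1}-A^{uu}_k\delta x_k-A^{us}_k\delta y_k,\qquad \mu^s_k=\delta y_{k+1}-A^{su}_k\delta x_k-A^{ss}_k\delta y_k.$$
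The map $(\delta x,\delta y)\mapsto(\mu^u,\mu^s)$ is block cyclic. Its determinant has modulus $|\det(1-(P_N^n)')|$. Differentiating (12) shows that $\partial X_{e_k}/\partial x'=(A_k^{uu})^{-1}$, and that $(1-G')(\delta x,\delta y)$ has components
$$-(A^{uu}_k)^{-1}\mu^u_k\qquad\text{and}\qquad\mu^s_k-A^{su}_k(A^{uu}_k)^{-1}\mu^u_k.$$
Moreover $\det(1-G')>0$, because $G'$ is a real contraction. Hence
$$\det(1-G')=|\det(1-(P^n_N)')|\prod_k|\det A^{uu}_k|^{-1}.$$
The product cancels the Jacobian factors in $W$. Summing over closed paths gives the exponent in (2). ∎

We also need a Weyl inequality, valid for any compact operator on a Banach space (compare [22]):
$$|\lambda_n|\le\sqrt n\,(g_1\cdots g_n)^{1/n}.\tag{15}$$
To prove it, restrict the operator to an $n$-dimensional invariant subspace carrying $\lambda_1,\dots,\lambda_n$. By John's theorem this subspace has a Euclidean norm within a factor $\sqrt n$ of the given one. In that norm the singular values are at most $\sqrt n\,g_j$. Their product is $|\lambda_1\cdots\lambda_n|\ge|\lambda_n|^n$.

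**Proof of Theorem 1.** In (14), impose the conditions supplied by Lemma 3 on each component with $|\alpha'|\le\log^6j$. This costs codimension at most $j(1+\log^6j)^d$, whose logarithm is asymptotic to $\log j$. The remaining components carry a factor at most $\theta^{\log^6j}$. Consequently
$$g_j(L_e)\le C\sup|W_e|\,\exp\big[-\kappa\nu(T_e-2\varepsilon)\log^5j\big].\tag{16}$$

Let $n_0$ be the number of vertices. Removing closed subpaths from a path of length $m$ leaves fewer than $n_0$ edges. A closed path of length $n$ has $\sum T_e\ge n(\tau-\varepsilon)$. Every path of length $m$ therefore has $\sum T_e\ge(m-n_0)(\tau-\varepsilon)$. It follows that $L^m$ has every rate below
$$\kappa\nu\big[(m-n_0)(\tau-\varepsilon)-2m\varepsilon\big].$$
Fix $m$ large and apply (15) to $L^m$, whose eigenvalues are $\lambda_n^m$. Since $\sum_{j\le n}\log^5j\sim n\log^5n$, we obtain
$$|\lambda_n|\le C\exp[-\kappa\nu(\tau-4\varepsilon)\log^5n].$$
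This holds uniformly in large $N$ and locally uniformly in $(\beta,s)$.

By Lemma 4, the $n$-th coefficient of $F_N$ is bounded by $\sum_{j_1<\dots<j_n}|\lambda_{j_1}\cdots\lambda_{j_n}|$. Using $j_k\ge k$, this is at most
$$C^n\exp\Big[-\kappa\nu(\tau-5\varepsilon)\sum_{k\le n}\log^5k\Big]\Big(\sum_je^{-\kappa\nu\varepsilon\log^5j}\Big)^n.$$
As $\varepsilon$ is arbitrary, (3) holds for $F_N$, uniformly in large $N$.

It remains to let $N\to\infty$. Each coefficient is a polynomial in the weights of finitely many cycles. These cycles converge, and so do their periods and their sums of $\Phi$. By Lemma 1 and Cauchy's inequality, their stability operators converge in norm as maps from $H^1$ to $H^3$. The inclusion $H^3\subset H^1$ is trace class, so the determinants $\det(1-J_p^r)$ converge. Their limits are nonzero by hyperbolicity. Hence each coefficient of $F_N$ tends to $c_n$, locally uniformly in $(\beta,s)$. The uniform bound gives (3), the entireness of $F$, and the convergence $F_N\to F$. ∎

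### 4.1 Escape rates and averages

Periodic orbit theory reads the escape rate $-s(0)$ and the average $s'(0)$ from the leading zero $s(\beta)$ of $F(1,\beta,\cdot)$.

**Corollary.** *Let $s(0)$ be a simple zero of $F(1,0,\cdot)$, with analytic continuation $s(\beta)$. For large $n$ and small $\beta$, the truncated expansion $\sum_{k\le n}c_k(\beta,s)$ has a unique nearby zero $s_n(\beta)$. For every $\varepsilon>0$,*
$$|s_n(0)-s(0)|+|s_n'(0)-s'(0)|\le C\exp[-(\kappa\nu\tau-\varepsilon)\,n\log^5n].$$

*Proof.* By (3), the tail of the expansion obeys this bound uniformly near $(0,s(0))$. Rouché's theorem gives the bound for $s_n(\beta)-s(\beta)$ on a fixed disc. Cauchy's inequality gives it for the derivative. ∎

### 4.2 Counting resonances

**Proof of Theorem 2.** For $|s|\le R$ we have $\sup|W_e|\le Ce^{R(T_e+\varepsilon)}$. Given $\eta>0$, choose $\varepsilon$ so small that $T_e+\varepsilon\le(1+\eta)(T_e-2\varepsilon)$ for every edge. Define $j_0$ by $\kappa\nu\log^5j_0=(1+2\eta)R$.

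By (16) and (7), $g_j(L)\le C\exp(-c\log^5j)$ for $j\ge Cj_0$, with constants independent of $R$. For all $j$ we have $g_j(L)\le e^{CR}$. If $R$ is large and $n\ge R^2j_0$, the first $Cj_0$ factors contribute only a bounded factor to (15). Hence $|\lambda_n|\le C\exp(-c'\log^5n)$ for these $n$. Lemma 4 now gives $\log|F_N(1,\beta,s)|\le CR^3j_0$. Letting $N\to\infty$, and recalling that $\eta$ is arbitrary, we find
$$\log\max_{|s|\le R}|F(1,\beta,s)|\le\exp\big[(1+o(1))(R/\kappa\nu)^{1/5}\big].\tag{17}$$
This estimate is uniform for bounded $h$.

As $s\to+\infty$ along the real axis, $\sup|W_e|\to0$. By (15) and (16), $F(1,\beta,s)\to1$, again uniformly for bounded $h$. Choose $s_0$ with $F(1,\beta,s_0)\neq0$. Jensen's formula on the circle $|s-s_0|=(1+\eta)R$, together with (17), gives (4). ∎

## 5. Sharpness: from one cycle to the whole repeller

We first show that the multipliers of a cycle are as large as the linear damping suggests. The argument is the cone estimate from the theory of inertial manifolds [11].

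**Lemma 5.** *The Floquet multipliers of a periodic solution of period $T_p$, in order of decreasing modulus, satisfy $|\Lambda_k|\ge\exp[-\nu T_p(k+1)^4]$ for all large $k$.*

*Proof.* Put $\mu_j=\nu j^4-j^2$ and $\mu=(\mu_k+\mu_{k+1})/2$. For large $k$ we have $\mu_j<\mu$ exactly when $j\le k$, and $|\mu-\mu_j|\ge\nu\max(j,k)^3\ge\nu kj^2$ for all $j$. Let $a(t)$ be the periodic solution. For $0\le\eta\le1$, consider
$$\dot v=(D^2-\nu D^4+\mu)v-2\eta\,DB(a(t)\otimes v).$$
With $Z=2\Pi_k-1$ and the $H^1$ inner product,
$$\tfrac12\tfrac{d}{dt}\langle Zv,v\rangle\ge\big(\nu k-C\max_t\|a(t)\|_1\big)\|Dv\|_1^2.$$
For large $k$ this is positive unless $v=0$. A multiplier of modulus one would make $\langle Zv,v\rangle$ periodic along a nonzero solution, so there is none.

The period map is compact and depends continuously on $\eta$ in norm. The number of its eigenvalues outside the unit circle is therefore constant, and at $\eta=0$ it is $k$. Taking $\eta=1$ gives $|\Lambda_k|>e^{-\mu T_p}$, and $\mu\le\nu(k+1)^4$. ∎

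**Proof of Theorem 3.** Put $w=e^\beta$, so that $h=e^\Phi w^\chi$. This weight makes sense for all $w\in\mathbb C$ and is locally bounded in $w$. The coefficients $c_n$ are polynomials in $w$. The estimates (3) and (17) hold locally uniformly in $w$, so $F$ is entire in $(z,w,s)$.

*The case $w=0$.* Only the cycle $p$ contributes. Let $\Lambda_u$ be the product of its unstable multipliers. Let $\tilde\Lambda$ list its stable multipliers and the reciprocals of its unstable ones. Nonreal multipliers occur in conjugate pairs, so
$$|\det(1-J_p^r)|^{-1}=|\Lambda_u|^{-r}\prod_k(1-\tilde\Lambda_k^r)^{-1}.$$
Expanding the geometric series gives the absolutely convergent product
$$F|_{w=0}=\prod_\alpha\big(1-z^{n_p}e^{\Phi_p-sT_p}|\Lambda_u|^{-1}\tilde\Lambda^\alpha\big).\tag{18}$$

Fix $k_0$ so large that, for $k\ge k_0$, Lemma 5 applies and $|\Lambda_k|<1$. Consider the multi-indices supported on these $\Lambda_k$ that satisfy $\sum\alpha_k(k+1)^4\le E$. Excluding finitely many parts changes the count (6) by at most a polynomial factor. So there are $\exp[(1+o(1))(E/\kappa)^{1/5}]$ such multi-indices. By Lemma 5, each gives

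* for fixed $s$, a zero of (18) with $\log|z|\le C+\nu ET_p/n_p$;
* for $z=1$, a zero of (18) with $|s|\le C+\nu E$.

The second family, with Theorem 2, shows that
$$\log\mathcal N(R)\sim(R/\kappa\nu)^{1/5}\qquad\text{at }w=0.\tag{19}$$

The first family proves (5) at $w=0$. Indeed, suppose that $|c_n|\le C\exp(-\sigma n\log^5n)$ with $\sigma>\kappa\nu T_p/n_p$. On $|z|=e^\ell$, the terms with $\sigma\log^5n\ge\ell+1$ have a bounded sum. Bounding the remaining terms individually gives
$$\log|F|\le\exp[(1+o(1))(\ell/\sigma)^{1/5}].$$
By Jensen's formula, the number of zeros in $|z|\le e^\ell$ obeys a bound of the same form. This contradicts the count above.

*Propagation of the coefficient bound.* We use the Brelot–Cartan theorem [23, §3.4]. If subharmonic functions $u_n$ are locally uniformly bounded above, then the upper semicontinuous regularization $u^*$ of $\limsup u_n$ is subharmonic, and it equals $\limsup u_n$ outside a polar set. Polar sets have Hausdorff dimension zero.

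Take $u_n(w)=\log|c_n|/(n\log^5n)$ for $n\ge2$. By (3), these functions are locally uniformly bounded above, and $u^*\le0$ on $\mathbb C$. A subharmonic function bounded above on $\mathbb C$ is constant. The constant is at least $\limsup u_n(0)\ge-\kappa\nu T_p/n_p$. This proves (5) outside a polar set.

*Propagation of the resonance count.* Write $f(w,s)$ for $F$ at $z=1$. Fix a disc $|w|<\varrho$, and choose $s_0$ so large that $f(w,s_0)\ne0$ on it. Order the zeros $s_j(w)$ by their distance from $s_0$. Jensen's formula reads
$$\mathcal J(\ell,w):=\frac1{2\pi}\int_0^{2\pi}\log\left|\frac{f(w,s_0+e^{\ell+i\phi})}{f(w,s_0)}\right|d\phi=\sum_j\big(\ell-\log|s_j-s_0|\big)_+ .$$
Therefore
$$v_m(w):=\inf_{\ell\in\mathbb R}\Big(\frac{\mathcal J(\ell,w)}m-\ell\Big)=-\frac1m\sum_{j\le m}\log|s_j(w)-s_0|,$$
with value $-\infty$ if there are fewer than $m$ zeros.

For complex $\ell$, the function $\mathcal J(\operatorname{Re}\ell,w)/m-\operatorname{Re}\ell$ is plurisubharmonic. Kiselman's minimum principle [24] states that, on a product of $\mathbb C$ and a disc, the infimum over $\ell$ of a plurisubharmonic function independent of $\operatorname{Im}\ell$ is subharmonic. Hence
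$$u_m=v_m+\log(\kappa\nu\log^5m)$$
is subharmonic.

Take $e^\ell=(1-\eta)\kappa\nu\log^5m$ with any $\eta\in(0,1)$. Then (17) gives $\mathcal J(\ell,w)=o(m)$ uniformly on the disc. It follows that $\limsup_m\sup_wu_m\le0$. On the other hand, (19) gives $\liminf u_m(0)\ge0$. By the maximum principle $u^*\equiv0$. So $\limsup u_m(w)=0$ outside a polar set.

Suppose that (4) is strict at some $w$. Then, for some $\eta>0$, we have $|s_j-s_0|\ge(1+\eta)\kappa\nu\log^5j$ for all large $j$. Since $m^{-1}\sum_{2\le j\le m}\log\log j=\log\log m+o(1)$, this implies $\limsup u_m(w)\le-\log(1+\eta)<0$. Such $w$ therefore lie in the polar set. Finally, let $\varrho\to\infty$ through the integers. The union of the exceptional sets has Hausdorff dimension zero, and so does its preimage under $\beta\mapsto e^\beta$. ∎

## 6. Summary

On every hyperbolic set with finite grammar, the cycle expansion of the full Kuramoto–Sivashinsky equation converges superexponentially, and its Fourier truncations converge to it. The optimal exponent is $\kappa\nu\tau\,n\log^5n$. It depends on the nonlinear dynamics only through the least mean return time, and the optimal constant in the resonance count depends on $\nu$ alone. By Theorem 3, the finite-dimensional laws fail for the full equation. For generic observables in the sense of that theorem, no bound $\exp(-cn^{1+\delta})$ holds, and the determinant has infinite order in $s$.

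The results have the following limits.

* Hyperbolicity and finite grammar are assumptions, as they are in [7]. They hold for the cycle of [3]. For the period-3 repeller of [1] the evidence is numerical.
* When $K$ contains more than one cycle, the lower bounds are generic. We have not excluded an exceptional cancellation at a prescribed observable, such as $\Phi=0$.
* The weight $\log|\Lambda_1|$, used in [1] for Lyapunov exponents, is in general not a holomorphic observable on the section and is not covered.
* The laws are asymptotic. Since $\kappa\approx2.7\times10^{-4}$, they do not describe the first ten coefficients computed in [1].
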